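\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{array}
\usepackage{longtable}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fp}{\mathfrak{p}}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cent}{Cent}
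\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\trdeg}{tr.deg}

\newcommand{\ok}{\overline{k}}
\newcommand{\oF}{\overline{F}}
\newcommand{\oFq}{\overline{\FF}_q}
\newcommand{\oG}{\overline{\Gamma}}
\newcommand{\oB}{\overline{B}}
\newcommand{\oS}{\overline{\Sigma}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\begin{document}

\title[The algebra of periods of $t$-motives]{The algebra of periods
and the absolute Galois group of $t$-motives}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, up to isomorphism, the algebra generated by all periods
of all $t$-motives over $\overline{\FF_q(\theta)}$. It is the
perfection of the tensor product of a polynomial ring, a Laurent
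polynomial ring, and the coordinate rings of infinitely many copies of
each simply connected almost simple group. This follows from a
description of the Galois group of the whole category of $t$-motives.
Over $\overline{\FF_q(t)}$, every embedding problem with connected
kernel for this group has a surjective solution, and a refinement of
this property characterizes the group.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the totality of algebraic relations among
periods of $t$-motives. By a theorem of Papanikolas \cite{Papanikolas},
which rests on the criterion of \cite{ABP}, the relations among the
periods of one $t$-motive are governed by its Galois group. The
relations among all periods are therefore governed by the inverse limit
$\Gamma$ of these groups. We describe $\Gamma$ in two stages. We first
show that the kernel of a homomorphism from $\Gamma$ to an algebraic
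group has only finitely many components. We then lift such
homomorphisms through arbitrary connected extensions, by constructing
Frobenius difference equations. The delicate point is that the new
equations must be rigid analytically trivial, must have algebraic
coefficients, and may be singular only at $t=\theta$.

Earlier work has mostly treated one family of $t$-motives at a time.
Papanikolas \cite{Papanikolas} found the relations among Carlitz
logarithms. Chang and Papanikolas found those among periods,
quasi-periods and logarithms of a Drinfeld module, first in rank~$2$
\cite{CP1} and then in general \cite{CP2}. Maurischat and Namoijam
\cite{MN} have recently treated hyperderivatives of periods of more
general Anderson modules. For mixed $t$-motives, Pink's theory
identifies the Galois group with a Hodge group \cite{HJ}.

\subsection{The algebra of periods}
Let $q$ be a power of a prime $p$, let $k:=\FF_q(\theta)$, and let $\ok$
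be the algebraic closure of $k$ in $\CC_\infty$. A rigid analytically
trivial Anderson $t$-motive over $\ok$ gives rise to a matrix $\Psi(t)$
of entire functions (see \S\ref{S:Tannaka}). Let
$\cP\subseteq\CC_\infty$ be the $\ok$-algebra generated by the entries
of $\Psi(\theta)$ and $\Psi(\theta)^{-1}$ for all such $\Psi$. We call
$\cP$ the algebra of periods. It contains the periods and quasi-periods
of all Drinfeld modules over $\ok$ and the logarithms of their algebraic
points \cite{CP2}, as well as Thakur's multizeta values \cite{AT}.

For a domain $A$ of characteristic $p$ we write
$A^{\perf}:=\bigcup_n A^{1/p^n}$. Our first result, proved as
Theorem~\ref{T:Periods}, is a presentation of $\cP$.

\begin{theorem}\label{Thm1}
Let $G_1,G_2,\dots$ be a sequence of simply connected almost simple
algebraic groups over $\ok$ in which every isomorphism class occurs
infinitely often. Then there is an isomorphism of $\ok$-algebras
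\[
\cP\cong\Bigl(\ok[x_1,x_2,\dots]\otimes
\ok[y_1^{\pm1},y_2^{\pm1},\dots]\otimes
\bigotimes_{i\geq1}\ok[G_i]\Bigr)^{\perf}.
\]
In particular $\cP$ is closed under $p$-th roots, and its fraction field
is the perfect closure of a purely transcendental extension of $\ok$.
\end{theorem}

Thus, for suitable generators, every algebraic relation among periods
follows from the defining equations of the groups $\GG_m$ and $G_i$.

\subsection{The Galois group of all $t$-motives}
Put $F:=\FF_q(t)$. Let $\Gamma$ be the affine group scheme over $F$
attached to the Tannakian category of $t$-motives, and let $\oG$ be its
base change to an algebraic closure $\oF$. Throughout the paper, a
\emph{connected group} is a smooth connected linear algebraic group
over $\oF$. Kernels are scheme-theoretic and need not be reduced. We
call a homomorphism \emph{primitive} if it is surjective with connected
kernel.

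Theorem~\ref{Thm1} is a consequence of the next result, which combines
Theorems~\ref{T:Embedding} and~\ref{T:Unique}.

\begin{theorem}\label{Thm2}
Let $\pi:G\to H$ be a primitive homomorphism of connected groups.
\begin{enumerate}
\item[(a)] Every surjection $\oG\to H$ lifts to a surjection $\oG\to G$.
\item[(b)] Every primitive homomorphism $\oG\to H$ lifts to a primitive
homomorphism $\oG\to G$.
\end{enumerate}
Moreover, $\oG$ is the inverse limit of a sequence of connected groups
and primitive homomorphisms. Up to isomorphism, it is the only such
limit that satisfies \textup{(b)} for all $\pi$.
\end{theorem}

The connectedness of $\Ker\pi$ cannot be dropped. The character of the
Carlitz motive has no $n$-th root if $n>1$ is prime to $p$ (see
\S\ref{S:RankOne}). Two consequences for periods are as follows.

\begin{corollary}\label{Cor1}
Let $G\subseteq\GL_r$ be a smooth connected algebraic group over $\ok$,
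and let $L$ be the field generated over $\ok$ by finitely many elements
of $\cP$. Then there is a matrix in $G(\cP)$ whose algebraic relations
over $L$ are generated by the equations of $G$.
\end{corollary}

\begin{corollary}\label{Cor2}
Let $\rho$ and $\rho'$ be rank $2$ Drinfeld $\FF_q[t]$-modules over
$\ok$ without complex multiplication, with period matrices $P_\rho$ and
$P_{\rho'}$ as in \cite{CP1}. Then some $\ok$-algebra automorphism of
$\cP$ carries $P_\rho$ to $P_{\rho'}$, entry by entry.
\end{corollary}

These results have two limitations. We determine $\Gamma$ over $\oF$,
which suffices for the periods, but we do not determine its
$F$-structure. Also, the generators in Theorem~\ref{Thm1} are produced
recursively, so the theorem does not express a given special value in
terms of them. Our only input from transcendence theory is the main
theorem of \cite{Papanikolas}.

\subsection{Comparison with other Galois theories}
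For motives over number fields, the conjectural structure of the motivic
Galois group is discussed by Serre \cite{SerreMotives}. The passage from
that group to periods depends on Grothendieck's period conjecture, to
which this paper makes no contribution.

Theorem~\ref{Thm2} is modeled on two freeness theorems. Harbater
\cite{Harbater} and Pop \cite{Pop} proved the geometric case of
Shafarevich's conjecture: the absolute Galois group of $\oFq(x)$ is
free. Matzat's conjecture, the corresponding statement for the
differential Galois group of a rational function field in
characteristic zero, was proved in \cite{BHHW,FW}. The use of embedding
problems to characterize a group goes back to Iwasawa \cite{Iwasawa}.

For Frobenius difference equations, the closest published result known
to us is due to Maier \cite{Maier}. She realized every simply connected
semisimple group over $\FF_q$ as a difference Galois group, after
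replacing $q$ by a power. Her method of bounding the group from below by
specializations, which follows work of Matzat on finite groups, is
adapted in \S\ref{S:Semisimple}.

\subsection{Outline of the paper}
In \S\ref{S:Prelim} we characterize $t$-motives by the poles of their
rigid analytic trivializations. We then identify $\cP$ with the
coordinate ring of $\oG$, and we describe homomorphisms $\oG\to G$ by
difference equations in~$G$.

In \S\ref{S:Comm} we show that homomorphisms from $\oG$ lift through
extensions by vector groups and by $\GG_m$. We also show that additive
and multiplicative characters of $\oG$ are determined by their behavior
above $t=\theta$. This bounds the isogenies through which a given
quotient of $\oG$ can be lifted.

The embedding problems are solved in \S\ref{S:Embed}. For a semisimple
kernel, we first lift to the centralizer of a maximal torus of the
kernel. We then perturb the equation by root elements that are small at
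the infinite place and have prescribed reductions at several finite
places.

\section{Periods and $t$-motives}\label{S:Prelim}

\subsection{Notation and preliminaries} \

\begin{longtable}{p{0.6truein}@{\hspace{5pt}$=$\hspace{5pt}}p{4truein}}
$\CC_\infty$ & the completed algebraic closure of $\FF_q((1/\theta))$.\\
$F$, $\oF$ & $\FF_q(t)$ and a fixed algebraic closure.\\
$\TT$, $\LL$ & the Tate algebra of $|t|\leq1$ over $\CC_\infty$ and its
fraction field.\\
$z$ & $t-\theta$.\\
$\Theta$ & $\{\theta^{q^i}: i\geq1\}$.\\
$\MM$ & the ring of meromorphic functions on $\CC_\infty$ with finitely
many poles outside $\Theta$.\\
$B$ & $\ok\otimes_{\FF_q}F$, the ring of elements of $\ok(t)$ whose
finite poles lie in $\oFq$.\\
$\cO(X)$ & the coordinate ring of an affine scheme $X$.
\end{longtable}

For $f=\sum a_it^i$ we put $f^{(n)}:=\sum a_i^{q^n}t^i$ and
$\sigma(f):=f^{(-1)}$. Then $\sigma$ is an automorphism of each of the
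rings $B\subseteq\ok(t)\subseteq\MM\subseteq\LL$, with fixed ring $F$.
The map $\sigma-1$ is surjective on $B$ and on $\TT$, as one sees
coefficient by coefficient.

The first lemma is a variant of \cite[Prop.~3.1.3]{ABP}.

\begin{lemma}\label{L:Continuation}
Suppose that $\Phi\in\GL_r(\ok(t))$ and $\psi\in\LL^r$ satisfy
$\sigma(\psi)=\Phi\psi$. Then $\psi$ is meromorphic on $\CC_\infty$.
\end{lemma}

\begin{proof}
After multiplying by a polynomial, we may assume that $\psi\in\TT^r$ and
$a\psi=A\psi^{(1)}$. Here $a\in\CC_\infty[t]$ is monic with roots in
$|t|\leq1$, and $A$ is a matrix of rational functions without poles
there. Let $Q$ denote the quotient under Weierstrass division by $a$. It
has norm at most $1$ on every disk of radius at least $1$.

Write $\psi=\psi_0+\epsilon$, with $\psi_0$ polynomial and $\epsilon$
small. Then $\epsilon=c+Q(A\epsilon^{(1)})$, where
$c:=Q(A\psi_0^{(1)})-\psi_0$. The vector $c$ is small on the unit disk
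and converges beyond it, so it is small on a disk of some radius $s>1$.
On either disk, $\epsilon\mapsto c+Q(A\epsilon^{(1)})$ is a contraction
of a small ball. By uniqueness of the fixed point, $\psi$ converges on
$|t|\leq s$. The equation now continues $\psi$ to $|t|\leq s^{q^n}$ for
every $n$.
\end{proof}

\subsection{The Tannakian category}\label{S:Tannaka}
We use the terminology of \cite{Papanikolas}, which is summarized in
\cite[\S2]{CP1}. A pre-$t$-motive is a finite dimensional
$\ok(t)$-vector space $M$ with a bijective $\sigma$-semilinear operator.
On a basis $\mathbf{m}$ it acts by $\sigma\mathbf{m}=\Phi\mathbf{m}$,
with $\Phi\in\GL_r(\ok(t))$. A rigid analytic trivialization is a matrix
$\Psi\in\GL_r(\LL)$ with $\sigma(\Psi)=\Phi\Psi$. It is unique up to
right multiplication by $\GL_r(F)$.

An Anderson $t$-motive is a $\ok[t,\sigma]$-module $\mathcal{M}$, free
of finite rank over both $\ok[t]$ and $\ok[\sigma]$, such that
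$z^n\mathcal{M}\subseteq\sigma\mathcal{M}$ for large $n$. It is rigid
analytically trivial if one can take $\Psi\in\GL_r(\TT)$. These objects
generate a Tannakian category $\cT$ of pre-$t$-motives, neutral over
$F$, whose objects are the $t$-motives. Its fiber functor is
$M\mapsto(\LL\otimes M)^\sigma$. We let $\Gamma$ be its Galois group and
$\Gamma_M$ the quotient attached to $M$. The Carlitz motive has
$\Phi=z$. Its trivialization $\Omega\in\TT^\times$ is entire, with a
simple zero at each point of $\Theta$ and no other zeros.

\begin{theorem}[Papanikolas {\cite[Thm.~1.1.7, \S4]{Papanikolas}}]
\label{T:Pap}
Let $M$ be a $t$-motive with rigid analytic trivialization $\Psi$.
\begin{enumerate}
\item[(a)] $\Gamma_M$ is a smooth, geometrically irreducible closed
subgroup of $\GL_r$ over $F$.
\item[(b)] $\Spec\ok(t)[\Psi,1/\det\Psi]$ is a torsor over $\ok(t)$ for
$\Gamma_M$, acting by right multiplication.
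\item[(c)] If $\Phi$ and $\Psi\in\GL_r(\TT)$ come from an Anderson
$t$-motive, then $\trdeg_{\ok}\ok(\Psi(\theta))=\dim\Gamma_M$.
\end{enumerate}
\end{theorem}

Since $\ok$ is countable, $\Gamma$ is the limit of a sequence of groups
$\Gamma_M$, with $M$ as in (c), under surjective maps. Hence $\oG$ is
reduced and irreducible. The image of a homomorphism from $\oG$ to a
linear algebraic group is thus a connected group, and $\oG(\oF)$ maps
onto its $\oF$-points.

\subsection{An analytic criterion}
The next proposition lets us recognize a $t$-motive from $\Psi$ alone.
For related statements see \cite[\S3.3]{Papanikolas} and \cite{HJ}.

\begin{proposition}\label{P:Criterion}
Let $M$ be a pre-$t$-motive with a rigid analytic trivialization $\Psi$.
The following are equivalent:
\begin{enumerate}
\item[(a)] $M$ is a $t$-motive;
\item[(b)] $\Psi\in\GL_r(\MM)$;
\item[(c)] in a suitable basis, $\Phi\in\GL_r(\ok[t,z^{-1}])$ and
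$\Psi\in\GL_r(\TT)$.
\end{enumerate}
In a basis as in \textup{(c)}, $\Psi$ is holomorphic and invertible
outside $\Theta$.
\end{proposition}

\begin{proof}
Assume (c). By Lemma~\ref{L:Continuation}, $\Psi$ is holomorphic and
invertible on a disk of radius greater than $1$. The identity
$\Psi=\Phi^{(1)}\cdots\Phi^{(n)}\Psi^{(n)}$ then gives the last
assertion, and hence (b).

To deduce (a), choose $n$ so that $\Phi':=z^n\Phi$ is polynomial and the
entries of $\Phi'^{-1}$ have negative degree. On row vectors
$x\in\ok[t]^r$, the operator $x\mapsto\sigma(x)\Phi'$ raises degrees.
Taking the polynomial part $y$ of $x\Phi'^{-1}$, we get $x=y\Phi'+x'$
with $\deg y<\deg x$ and $\deg x'<\deg\Phi'$. So $\ok[t]^r$ is
torsion-free and finitely generated over $\ok[\sigma]$, hence free. It
is an Anderson $t$-motive, trivialized by $\Omega^n\Psi$. Tensoring with
a negative power of the Carlitz motive, we obtain (a).

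Condition (b) is independent of the choices of basis and of $\Psi$. It
is preserved by sums, tensor products and duals. It passes to
subquotients, since $\Psi$ can be made block triangular. As the
generators of $\cT$ satisfy (c), we see that (a) implies (b).

Finally assume (b). For $a\in\CC_\infty$, let $L_a$ be the
$\CC_\infty[[t-a]]$-lattice spanned by the rows of $\Psi^{-1}$. It is
the standard lattice for all but finitely many $a\notin\Theta$, and
\begin{equation}\label{E:Lattice}
L_a=\sigma(L_{a^q})\,\Phi.
\end{equation}
If $a\notin\oFq$, then the lattice at $a^{q^{-n}}$ is standard for large
$n$. By \eqref{E:Lattice}, $L_a$ is standard when $a\notin\ok$, and it
is defined over $\ok$ when $a\in\ok$.

If $a\in\FF_{q^d}$, then $L_a$ satisfies the $d$-th iterate of
\eqref{E:Lattice}. A lattice $L$ does so exactly when $L\Psi$ is fixed
by $\sigma^d$. Only finitely many such lattices lie between
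$(t-a)^{\pm n}$ times the standard one, and $\Aut(\CC_\infty/\ok)$
permutes them. Hence $L_a$ is again defined over $\ok$.

For $a\in\Theta$ we now redefine $L_a$. We take it to be standard when
$|a|$ is large, and we impose \eqref{E:Lattice} for all $a\in\Theta$.
Then almost all the lattices are standard, and \eqref{E:Lattice} holds
for every $a\neq\theta$. They are the localizations of one
$\ok[t]$-lattice in $M$, and any basis of it satisfies (c).
\end{proof}

For a $t$-motive $M$, let $M^\circ$ be the $B$-span of a basis as in (c).

\begin{lemma}\label{L:Exact}
The module $M^\circ$ is independent of the basis, and $M\mapsto M^\circ$
is an exact tensor functor.
\end{lemma}

\begin{proof}
Let $h$ be the matrix of a morphism $M\to M'$ in such bases. Then
$\sigma(h)\Phi'=\Phi h$, so $h=\Psi\gamma\Psi'^{-1}$ for a matrix
$\gamma$ over $F$. At each $a\notin\oFq\cup\Theta$, therefore, $h$ is
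regular and has its generic rank. For $a\neq\theta$, the first equation
shows that this property holds at $a$ if and only if it holds at $a^q$.
It holds at all points of large absolute value, hence on $\Theta$. So
$h$ is a matrix of constant rank over $B$, and the lemma follows.
\end{proof}

From now on we fix an $\FF_q$-isomorphism $\oF\cong\ok$ with
$t\mapsto\theta$. We use it only to compare $\cP$ with $\cO(\oG)$.

\begin{proposition}\label{P:PeriodRing}
There is an isomorphism $\cP\cong\cO(\oG)$ of $\ok$-algebras. It carries
the matrix $\Psi(\theta)$ of an Anderson $t$-motive $M$ to the function
$\gamma\mapsto\beta_M\gamma_M$, where $\gamma_M$ is the image of $\gamma$
in $\Gamma_M$ and $\beta_M\in\GL_r(\ok)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:Exact}, $M\mapsto M^\circ/zM^\circ$ is a fiber functor
over $\ok$. On the subcategory generated by $M$, its isomorphisms with
the standard fiber functor form a torsor $X_M\subseteq\GL_r$ for
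$\Gamma_M\times_F\ok$ \cite[Thm.~3.2]{DM}. Evaluation at $t=\theta$ is
such an isomorphism over $\CC_\infty$, so
$\Psi(\theta)\in X_M(\CC_\infty)$. By Theorem~\ref{T:Pap}(a) and~(c),
$X_M$ is integral and this point is generic. Thus
$\cP=\cO(\varprojlim X_M)$. The limit is taken over a sequence of
surjections, so it has a $\ok$-point $(\beta_M)$, which trivializes it.
\end{proof}

\subsection{Difference equations in algebraic groups}
Let $\Sigma\subseteq\MM$ be the $\ok(t)$-algebra generated by the entries
of the trivializations of all $t$-motives. We put
\[
R:=\ok(t)\otimes_F\oF,\qquad \oS:=\Sigma\otimes_F\oF,\qquad
S:=\MM\otimes_F\oF,
\]
with $\sigma$ acting on the first factors, so that $S^\sigma=\oF$. By
Theorem~\ref{T:Pap}(b), $\Spec\oS$ is a $\oG$-torsor over $R$. In
particular $\oG(\oF)$ acts algebraically on $\oS$, commutes with
$\sigma$, and has $R$ as its ring of invariants.

For a connected group $G$ we define
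\[
\Sol(G):=\{\Psi\in G(S):\sigma(\Psi)\Psi^{-1}\in G(R)\}.
\]
Embed $G$ in $\GL_r$. Any $\Psi\in\Sol(G)$ lies in
$\GL_r(\MM\otimes_FF')$ for an extension $F'/F$ of some finite degree
$d$. Viewed in $\GL_{rd}(\MM)$, it trivializes a $t$-motive by
Proposition~\ref{P:Criterion}. Hence $\Psi\in G(\oS)$, and the rule
\[
\gamma(\Psi)=\Psi\cdot\varphi_\Psi(\gamma),\qquad\gamma\in\oG(\oF),
\]
defines a homomorphism $\varphi_\Psi:\oG\to G$.

\begin{proposition}\label{P:Sol}
The map $\Psi\mapsto\varphi_\Psi$ induces a bijection from
$G(R)\backslash\Sol(G)$ to $\Hom(\oG,G)$, natural in $G$.
\end{proposition}

\begin{proof}
We have $\varphi_\Psi=\varphi_{\Psi'}$ exactly when $\Psi'\Psi^{-1}$ is
invariant, that is, when it lies in $G(R)$.

Given $\varphi:\oG\to G$, push $\Spec\oS$ out to a $G$-torsor over $R$.
It descends to $\ok(t)\otimes_FF'^{\perf}$ for some finite $F'/F$. This
ring is a finite product of perfect fields of transcendence degree $1$
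over $\ok$. Over such a field every torsor under a connected linear
algebraic group is trivial, by the theorems of Tsen and Steinberg
\cite[Thm.~1.9]{SteinbergReg}. A trivialization gives $\Psi\in G(\oS)$
with $\gamma(\Psi)=\Psi\varphi(\gamma)$. Then $\sigma(\Psi)\Psi^{-1}$ is
invariant, so $\Psi\in\Sol(G)$.
\end{proof}

\begin{corollary}\label{C:Perfect}
If $G\to H$ is an isogeny of connected groups with infinitesimal kernel,
then every homomorphism $\oG\to H$ lifts to $G$. The ring $\cO(\oG)$ is
perfect.
\end{corollary}

\begin{proof}
Write $f\in\MM$ as $g/h^p$, with $g$ and $h$ entire and with $h$
vanishing only at poles of $f$. Sorting the terms of $g$ by their
exponents modulo $p$ shows that $\MM=\bigoplus_{i<p}t^i\MM^p$. Hence
$\MM\otimes_FF^{\perf}$ is perfect, and so is its ind-\'etale extension
$S$. Likewise $R$ is perfect. Therefore $G(S)\to H(S)$ and $G(R)\to H(R)$
are bijective, and Proposition~\ref{P:Sol} gives the lift. For the second
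assertion, apply this to the Frobenius isogeny $H^{(1/p)}\to H$ for each
quotient $H$ of $\oG$.
\end{proof}

\section{Commutative extensions and characters}\label{S:Comm}

\subsection{Extensions by vector groups}
The following description of extensions is of a well-known type; compare
\cite{Taelman,Gazda}. For $x\in M$, let $E_x:=M\oplus\ok(t)e$, with
$\sigma e=e+x$.

\begin{lemma}\label{L:Ext}
For a $t$-motive $M$, the map $x\mapsto E_x$ induces an isomorphism of
$F$-vector spaces, natural in $M$,
\[
M^\circ[z^{-1}]/(\sigma-1)M^\circ\cong\Ext^1_{\cT}(\mathbf{1},M).
\]
\end{lemma}

\begin{proof}
Let $x\in M^\circ[z^{-1}]$. After scaling $e$ by an element of
$\FF_q[t]$, the coordinate row of $x$ lies in $\ok[t,z^{-1}]^r$. We can
solve $\sigma(u)-u=x\Psi$ in $\TT^r$. Thus $E_x$ satisfies
Proposition~\ref{P:Criterion}(c), and $E_x^\circ=M^\circ\oplus Be$.

By Lemma~\ref{L:Exact}, a splitting of $E_x$ sends $1$ into $E_x^\circ$.
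So one exists exactly when $x\in(\sigma-1)M^\circ$. By the same lemma, in
any extension $E$ we can lift $1$ to some $e\in E^\circ$, and then
$\sigma e-e\in M^\circ[z^{-1}]$.
\end{proof}

\begin{proposition}\label{P:Vector}
Let $G\to H$ be a surjection of connected groups whose kernel is a vector
group $V\neq0$ on which $H$ acts linearly. Every $\varphi:\oG\to H$ lifts
to $G$, and $H^1(\oG,V)$ has infinite dimension over $\oF$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{L:Exact} and~\ref{L:Ext}, $H^1(\Gamma,\,\cdot\,)$
preserves surjections of finite dimensional representations. Passing to
direct limits, it preserves all surjections of representations.
Embedding a representation in an injective one, we conclude that
$H^2(\Gamma,\,\cdot\,)=0$.

The representation $V$ of $\oG$ comes from a representation $V'$ over a
finite extension $F'/F$. The Hochschild complex shows that
$H^i(\oG,V)=H^i(\Gamma,V')\otimes_{F'}\oF$. In particular
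$H^2(\oG,V)=0$. Since $H$ is affine, $G\to H$ has a section as a map of
schemes. The obstruction to lifting $\varphi$ therefore lies in
$H^2(\oG,V)$.

Finally, $V'$ corresponds to a $t$-motive $M\neq0$. The elements of
$(\sigma-1)M^\circ$ have poles of bounded order at $\theta$, so
$H^1(\Gamma,V')$ has infinite dimension by Lemma~\ref{L:Ext}.
\end{proof}

\subsection{Equations of rank one}\label{S:RankOne}
Let $F'/F$ be finite, and let $A'$ be the integral closure of $\FF_q[t]$
in $F'$. Let $Y$ be the base change to $\CC_\infty$ of the smooth
projective curve over $\FF_q$ with function field $F'$. It may be
disconnected. Let $U\subseteq Y$ be the affinoid $|t|\leq1$, and call
$y\in Y$ \emph{outer} if $1<|t(y)|<\infty$. We put
\[
\TT':=\TT\otimes_{\FF_q[t]}A',\quad \LL':=\LL\otimes_FF',\quad
\MM':=\MM\otimes_FF',\quad R':=\ok(t)\otimes_FF'.
\]
Then $\TT'$ and $\LL'$ consist of the holomorphic and the meromorphic
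functions on $U$, and $R'$ of the rational functions defined over $\ok$.
The ring $\MM'$ consists of the meromorphic functions on
$Y\setminus t^{-1}(\infty)$ with finitely many poles outside
$t^{-1}(\Theta)$.

Twisting acts on the points of $Y$, and
$\dv(f^{(1)})=(\dv f)^{(1)}$. It acts freely on the points that are not
defined over $\ok$. Each point $y$ has a reduction $\red y$, defined over
$\oFq$, which we again regard as a point of $Y$. We call $f\in\TT'$ a
\emph{$1$-unit} if $\|f-1\|<1$ on $U$. In that case
$w:=\prod_{i\geq1}f^{(i)}$ converges and $f=\sigma(w)/w$.

\begin{lemma}\label{L:Divisors}
\textup{(a)} Let $D$ be a divisor defined over $\ok$ and supported at
outer points. There is $w\in\LL'^\times$, meromorphic on
$Y\setminus t^{-1}(\infty)$, such that $\sigma(w)/w\in R'^\times$ and
$\dv w$ differs from $\sum_{i\geq1}D^{(i)}$ at only finitely many points.

\textup{(b)} The quotient of $\LL'^\times$ by
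$R'^\times\cdot\{\sigma(w)/w:w\in\LL'^\times\}$ is torsion-free.
\end{lemma}

\begin{proof}
We begin with an observation. A divisor class with trivial reduction
contains a divisor $E$, supported outside $U$, with $\red E=0$. If the
class is defined over $\ok$, then $E$ can be taken over $\ok$. Indeed,
extend the class to a line bundle on the constant model of $Y$ over the
valuation ring, and twist by a large multiple $n\infty$ of the polar
divisor of $t$. On the special fiber $H^1$ vanishes, so the section $1$
of $\cO(n\infty)$ lifts. The divisor of the lift, minus $n\infty$, is the
required $E$.

(a) By Lang's theorem there is a $\ok$-point $c$ of the Jacobian such
that $\sigma(c)-c$ is the class of $D-\red D$. The reduction of $c$ is
fixed by $\sigma$, and after subtracting it we may assume that it is
trivial. Represent $c$ by $E$ as above, and choose $f\in R'^\times$ with
\[
\dv f=D-\red D+E-E^{(-1)}.
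\]
This divisor avoids $U$ and has zero reduction. After scaling by a
constant on each component of $Y$, the function $f$ is therefore a
$1$-unit. The inequality $\|f-1\|<1$ persists on a slightly larger
affinoid. Hence $w:=\prod_{i\geq1}f^{(i)}$ is meromorphic on
$Y\setminus t^{-1}(\infty)$, and its divisor there is
$\sum_{i\geq1}D^{(i)}-E$.

(b) Suppose that a power $u^e$, $e\neq0$, is trivial in the quotient.
Consider divisors on $U$ modulo those defined over $\ok$. This group has
a basis permuted freely by $\sigma$, so its coinvariants are
torsion-free. Hence $\dv u\equiv D^{(-1)}-D$ for some $D$. By the
observation, for each $y\in U$ there is a rational function whose divisor
on $U$ is $y-\red y$. After multiplying $u$ by some $\sigma(w)/w$, we may
thus assume that $\dv u$ is defined over $\ok$.

Now $u\TT'$ is generated by a fractional ideal of
$\ok\otimes_{\FF_q}A'$. Write $u=\sum f_ig_i$, with $f_i$ in this ideal
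and $g_i\in\TT'$. Approximating the $g_i$ by elements of
$\ok\otimes_{\FF_q}A'$, we find $f\in R'$ such that $f/u$ is a $1$-unit.
So $u$ is trivial in the quotient.
\end{proof}

Let $Z$ be $\GG_m$ or $\GG_a$. We put $\Lambda_Z:=\ZZ[1/p]$ in the first
case. In the second, $\Lambda_Z$ is the twisted Laurent polynomial ring
$\oF[\mathrm{Fr},\mathrm{Fr}^{-1}]$, where $\mathrm{Fr}$ is the $p$-th
power map. Both rings are left and right principal ideal domains. By
Corollary~\ref{C:Perfect}, $\Hom(\oG,Z)$ is a $\Lambda_Z$-module.

\begin{proposition}\label{P:Characters}
The $\Lambda_Z$-module $\Hom(\oG,Z)$ has infinite rank, and each of its
submodules of finite rank is finitely generated and free.
\end{proposition}

\begin{proof}
A submodule of finite rank in a product of free modules embeds in
finitely many of the coordinates. So it suffices to embed $\Hom(\oG,Z)$
in a product of free modules, with image of infinite rank. Let $I$ be the
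set of $\FF_q$-isomorphisms $y:\oF\to\ok$ with $y(t)=\theta$. Each
$y\in I$ defines a point above $\theta$ on every curve $Y$.

\textbf{Case 1:} $Z=\GG_m$. For $\psi\in\Sol(\GG_m)$ and $y\in I$, the
order of $\psi$ at $y^{(i)}$ is independent of $i$ for large $i$. Call it
$\mu_\psi(y)$, normalizing orders so that $t-\theta^{q^i}$ has order $1$.
By Proposition~\ref{P:Sol} we obtain a homomorphism
\begin{equation}\label{E:Mu}
\mu:\Hom(\oG,\GG_m)\to\ZZ[1/p]^I.
\end{equation}
Its image has infinite rank, by Lemma~\ref{L:Divisors}(a) applied to the
points above $\theta$ for separable extensions $F'/F$ of large degree.

If $\mu_\psi=0$, then $\psi$ has finitely many zeros and poles. A
non-archimedean analytic unit on a punctured disk is meromorphic at the
puncture, so $\psi$ is a rational function on $Y$. Modulo divisors
defined over $\ok$, its divisor is fixed by $\sigma$, hence zero. Thus
$\psi=cf$, with $f\in R'^\times$ and $c$ locally constant. As
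$\sigma(c)/c$ is algebraic, so is $c$. Therefore $\psi\in R^\times$, and
$\mu$ is injective.

\textbf{Case 2:} $Z=\GG_a$. Put $\oB:=\ok\otimes_{\FF_q}\oF$. To
$x\in\oB[z^{-1}]$ we attach $\varphi_u$, where $u\in S$ solves
$\sigma(u)-u=x$. By Lemma~\ref{L:Ext} for $M=\mathbf{1}$, this gives an
isomorphism $\oB[z^{-1}]/\oB\cong\Hom(\oG,\GG_a)$. It is $\oF$-linear and
respects $p$-th powers. The primes of $\oB$ containing $z$ correspond to
the elements of $I$, so this module embeds in
$\prod_{y\in I}\oB_y[z^{-1}]/\oB_y$.

The local ring $\oB_y$ is the union over $e$ of the localizations of
$(k^{\mathrm{sep}}\otimes_{\FF_q}F^{\mathrm{sep}})^{1/p^e}$. Each of
these is a discrete valuation ring with uniformizer $z^{1/p^e}$, and its
subfield $(F^{\mathrm{sep}})^{1/p^e}$ maps isomorphically onto its
residue field. Hence the elements $z^{-j}$, $0<j\in\ZZ[1/p]$, form an
$\oF$-basis of $\oB_y[z^{-1}]/\oB_y$. Those for which $j$ is an integer
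prime to $p$ form a $\Lambda_Z$-basis, and they all come from
$\oB[z^{-1}]$.
\end{proof}

The character of the Carlitz motive has $\mu_\Omega=1$. By \eqref{E:Mu}
it has no $n$-th root if $n>1$ is prime to $p$.

\subsection{Extensions by the multiplicative group}
The next statement is an analogue of Tate's theorem on lifting
projective Galois representations.

\begin{proposition}\label{P:Torus}
Let $G\to H$ be a surjection of connected groups whose kernel is a torus.
Then every homomorphism $\oG\to H$ lifts to $G$.
\end{proposition}

\begin{proof}
The kernel is central, so by induction we may assume that it is $\GG_m$.
There is a character $\chi$ of $G$ whose restriction to $\GG_m$ is
$a\mapsto a^e$ with $e\neq0$. For instance, take the determinant on a
weight space of $\GG_m$ in a faithful representation.

Let $\Psi_H\in\Sol(H)$ define the given homomorphism, and choose $F'$
over which all these data are defined. By Hilbert's Theorem~90 we can
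lift $\Psi_H$ to $\Psi\in G(\LL')$ and $\sigma(\Psi_H)\Psi_H^{-1}$ to
$\Phi\in G(R')$. Then $\sigma(\Psi)=u\Phi\Psi$ with $u\in\LL'^\times$.
Applying $\chi$, we see that $u^e$ is trivial in the group of
Lemma~\ref{L:Divisors}(b), and hence so is $u$. After multiplying $\Psi$
and $\Phi$ by central elements, we may assume that
$\sigma(\Psi)=\Phi\Psi$. By Lemma~\ref{L:Continuation}, $\Psi$ is
meromorphic on $Y\setminus t^{-1}(\infty)$.

It remains to remove unwanted poles. At an outer point $y$, the
difference equation gives
\[
\ord_y\chi(\Psi)=\sum_{i\geq1}\ord_{y^{(-i)}}\chi(\Phi).
\]
So the outer zeros and poles of $\chi(\Psi)$ lie on finitely many orbits
$\{y^{(i)}\}$, and on each of them the order is constant for large $i$.

For all but finitely many outer $y\notin t^{-1}(\Theta)$, we have
$\Psi_H\in H(\cO_y)$, where $\cO_y\supseteq F'$ is the completed local
ring. Since $G\to H$ is smooth, $\Psi$ is at such a point the product of
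a central scalar and an element of $G(\cO_y)$. Thus $e$ divides
$\ord_y\chi(\Psi)$, and $\Psi\in G(\cO_y)$ if this order is zero.

Choose a point on each of the above orbits that does not meet
$t^{-1}(\Theta)$, and give it multiplicity equal to the eventual order
divided by $e$. Let $D$ be the resulting divisor, which is defined over
$\ok$, and let $w$ be as in Lemma~\ref{L:Divisors}(a). Then $w^{-1}\Psi$
lies in $G(\MM')$. It is an element of $\Sol(G)$ lifting $\Psi_H$.
\end{proof}

\subsection{Primitive quotients}
Let $\varphi:\oG\to H$ be a surjection onto a connected group.

\begin{definition}
A \emph{cover} of $\varphi$ is a factorization $\oG\to H'\to H$ in which
the first map is a surjection onto a connected group and the second is a
separable isogeny. Its \emph{degree} is that of the isogeny.
\end{definition}

If $\varphi$ factors through a quotient $H_1$ and $K:=\Ker(H_1\to H)$,
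then $H_1/K^0$ is a cover. It follows that $\varphi$ is primitive if and
only if all such $K$ are connected, and this holds if and only if all
covers have degree~$1$.

Let $Z$ be $\GG_a$ or $\GG_m$. A submodule of $\Hom(\oG,Z)$ is
\emph{saturated} if the quotient is torsion-free. Let $P$ be the smallest
saturated submodule containing $\Hom(H,Z)\circ\varphi$. By
Proposition~\ref{P:Characters}, for each $n\geq0$ there are
$c_1,\dots,c_n$, linearly independent modulo $P$, such that
$P+\sum\Lambda_Zc_i$ is saturated.

\begin{lemma}\label{L:Bound}
The map $(\varphi,c_1,\dots,c_n):\oG\to H\times Z^n$ is surjective. The
degrees of its covers are bounded by a constant that depends only on
$\varphi$.
\end{lemma}

\begin{proof}
The image is normal, and the cokernel is a quotient of $Z^n$. If the
cokernel were nontrivial, it would have a nonzero homomorphism to $Z$.
This would give a linear relation among the $c_i$ modulo $P$.

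Now let $H'\to H\times Z^n$ be a cover, with finite central kernel $C$.
We first bound $C\cap[H',H']$, by the argument used to construct the true
commutator in \cite{Kamgarpour}. The commutator map of $H'$ factors
through $(H\times Z^n)^2$. It is constant along the factors $Z^n$,
because they are connected and $C$ is finite, so it factors through
$H^2$. Every element of $[H',H']$ is a product of $\ell:=2\dim H$
commutators. Hence the product of $\ell$ commutators factors into
surjections
\[
H^{2\ell}\to[H',H']\to[H,H].
\]
The order of $C\cap[H',H']$ is therefore at most the degree over
$\oF([H,H])$ of its algebraic closure in $\oF(H^{2\ell})$. This degree is
finite and depends only on $H$.

The quotient $C/(C\cap[H',H'])$ is the kernel, on $\oF$-points, of the
induced isogeny of abelianizations. Write the abelianization of
$H\times Z^n$ as $T\times W$, with $T$ a torus and $W$ unipotent, and that
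of $H'$ as $T'\times W'$. The order of the kernel is the product of the
corresponding orders for the isogenies
\begin{equation}\label{E:Pieces}
T'\to T,\qquad p^iW'/p^{i+1}W'\to p^iW/p^{i+1}W\quad(i\geq0).
\end{equation}
Each group here is a power of $\GG_m$ or of $\GG_a$. Each is a quotient of
$\oG$, by means of multiplication by $p^i$ in the unipotent case.

The coordinates on a target in \eqref{E:Pieces} span a module of
characters of $\oG$, and the coordinates on the source lie in its
saturation. This saturation has a finite basis by
Proposition~\ref{P:Characters}. The basis defines a quotient of $\oG$
whose group of $\oF$-points maps onto that of the source, and maps onto
that of the target with finite kernel. The order of this last kernel
bounds the order of the kernel in \eqref{E:Pieces}.

Only one of the targets depends on $n$, and for it the saturation is
$P\oplus\bigoplus\Lambda_Zc_i$. Its bound is therefore the same as for
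$n=0$.
\end{proof}

\begin{proposition}\label{P:Primitive}
Let $\varphi:\oG\to H$ be a surjection onto a connected group.
\begin{enumerate}
\item[(a)] There is a cover $\oG\to H'\to H$ with $\oG\to H'$ primitive.
\item[(b)] If $\varphi$ is primitive and $Z$ is $\GG_a$ or $\GG_m$, then
$(\varphi,c):\oG\to H\times Z$ is primitive for some $c$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), take a cover of maximal degree. One exists by
Lemma~\ref{L:Bound} with $n=0$.

For (b), take $c_1,\dots,c_n$ as above, and suppose that each
$(\varphi,c_i)$ has a cover $H_i$ of degree at least $2$. Since $\varphi$
is primitive, $H_i\to H$ has smooth connected kernel. So the fiber
product of the $H_i$ over $H$ is a connected group. It maps to
$H\times Z^n$ by a separable isogeny of degree at least $2^n$, and $\oG$
maps onto it for reasons of dimension. For large $n$ this contradicts
Lemma~\ref{L:Bound}.
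\end{proof}

\section{Solution of embedding problems}\label{S:Embed}

\subsection{Reduction to elementary extensions}
We use the following theorem of McNinch \cite{McNinch}. If a connected
group acts by automorphisms on a connected unipotent group, then the
latter has an invariant filtration whose successive quotients are vector
groups with linear action.

\begin{definition}
A surjection $G\to H$ of connected groups is \emph{elementary} if its
kernel is of one of the following types:
\begin{enumerate}
\item[(i)] infinitesimal;
\item[(ii)] a central copy of $\GG_a$ or $\GG_m$;
\item[(iii)] a nontrivial simple $H$-module $V$ whose only smooth
connected $H$-stable subgroups are $0$ and $V$;
\item[(iv)] a simply connected almost simple group.
\end{enumerate}
\end{definition}

\begin{lemma}\label{L:Devissage}
Let $G\to H$ be a primitive homomorphism of connected groups. There is a
primitive homomorphism of connected groups $\widetilde{G}\to G$ such that
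$\widetilde{G}\to H$ is a composition of elementary surjections.
\end{lemma}

\begin{proof}
We use induction on the dimension of the kernel, the case of dimension
$0$ being type (i). Let $N$ be minimal among the nontrivial smooth
connected normal subgroups of $G$ that lie in the kernel. Apply the
induction hypothesis to $G/N\to H$, and pull $G$ back along the resulting
map to $G/N$. This reduces us to the case $H=G/N$.

By minimality, $N$ is unipotent, a torus, or almost simple. In the first
case $G\to H$ has type (ii) or (iii), by McNinch's theorem. In the second
it has type (ii).

In the third case, conjugation gives a homomorphism from $G$ to the
adjoint group $N^{\mathrm{ad}}$. Choose a central extension $N^*$ of
$N^{\mathrm{ad}}$ by a torus such that the derived group of $N^*$ is the
simply connected cover $\widetilde{N}$. Put
$\widetilde{G}:=G\times_{N^{\mathrm{ad}}}N^*$. This is an extension of $G$
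by a torus, and it contains $\widetilde{N}$ diagonally as a normal
subgroup. The kernel of $\widetilde{G}/\widetilde{N}\to H$ is a central
torus, so $\widetilde{G}\to H$ has the required form.
\end{proof}

\subsection{Infinitesimal and commutative kernels}

\begin{proposition}\label{P:Easy}
Let $G\to H$ be elementary of type \textup{(i)}, \textup{(ii)} or
\textup{(iii)}. Every primitive $\varphi:\oG\to H$ has a primitive lift
to $G$.
\end{proposition}

\begin{proof}
\textbf{Type (i).} A lift exists by Corollary~\ref{C:Perfect}. It is
surjective, and its kernel has the same underlying space as
$\Ker\varphi$.

\textbf{Type (ii).} Let $Z$ be the kernel. Some lift exists, by
Proposition~\ref{P:Vector} or~\ref{P:Torus}. By
Proposition~\ref{P:Primitive}(a), applied to its image, the lift has the
form $f\circ\varphi_1$ with $\varphi_1:\oG\to H_1$ primitive. By
Proposition~\ref{P:Primitive}(b), choose $c$ so that $(\varphi_1,c)$ is
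primitive. The homomorphism
\[
H_1\times Z\to G,\qquad(h,a)\mapsto f(h)a,
\]
is surjective. Its kernel is isomorphic to $\Ker(H_1\to H)$, which is
connected because $\varphi$ is primitive. Composing it with
$(\varphi_1,c)$ gives the required lift.

\textbf{Type (iii).} By Proposition~\ref{P:Vector}, the lifts form a
nonempty principal homogeneous space for the infinite dimensional space
of cocycles $Z^1(\oG,V)$. Suppose that no lift is surjective. The image
of a lift then meets $V(\oF)$ in a proper closed $H$-stable subgroup.
This subgroup is finite, hence fixed by $H$, hence zero. It follows that
every cocycle vanishes on $(\Ker\varphi)(\oF)$. So each cocycle descends
to a cocycle $H(\oF)\to V$, whose zero set is a closed subgroup.

Let $H_t$ be the closed normal subgroup generated by the tori of $H$. It
is generated by finitely many images of $\GG_m$, and the powers of $t$
are dense in $\GG_m$. Thus $H_t$ has a dense finitely generated subgroup.
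A cocycle that vanishes on the generators vanishes on $H_t$, and so takes
its values in $V^{H_t}$. This space is zero, because $H/H_t$ is unipotent
and $V$ is simple and nontrivial. Hence $Z^1(\oG,V)$ has finite
dimension, a contradiction.

We claim that any surjective lift is primitive. If not, it has a cover
$G'\to G$ with kernel $C$ of prime order. The group $V':=\Ker(G'\to H)$
is smooth and connected, because $\varphi$ is primitive. It is therefore
a commutative extension of $V$ by $C\cong\ZZ/p\ZZ$. Such an extension is
the pullback of the isogeny $x\mapsto x^p-x$ of $\GG_a$ along a unique
linear form on $V$ \cite[\S8]{SerrePro}. As $C$ is central in $G'$, this
form is $H$-invariant, hence zero. But then $V'$ is disconnected.
\end{proof}

\subsection{Semisimple kernels}\label{S:Semisimple}
Let $N$ be simply connected and almost simple. We identify it with a
Chevalley group over $\FF_p$, with split maximal torus $T$ and root
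homomorphisms $x_\alpha$. If $A$ is a discrete valuation ring over
$\FF_p$, then $N(A)$ is generated by the groups $x_\alpha(A)$
\cite[\S8]{SteinbergLect}. By smoothness, the same holds for a finite
product of rings $\kappa[\varpi]/(\varpi^j)$ with $\kappa$ a field.

\begin{lemma}\label{L:Frattini}
Let $O=\kappa[[\varpi]]$, where $\kappa$ is a finite field of
characteristic $p$ with at least $4$ elements. Then $N(O)$ equals its
commutator subgroup. Moreover, for some $j$, no proper closed subgroup of
$N(O)$ maps onto $N(O/\varpi^j)$.
\end{lemma}

\begin{proof}
Conjugation by $\alpha^\vee(a)$ takes $x_\alpha(b)$ to $x_\alpha(a^2b)$.
Choosing $a\in\kappa^\times$ with $a^2\neq1$ gives the first assertion.

Choosing $a=1+\varpi$ shows that $N(O)$ is topologically generated by the
elements $\alpha^\vee(1+\varpi)$ and the finite groups
$x_\alpha(\kappa+\kappa\varpi)$. The first congruence subgroup $K$ is
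thus a finitely generated pro-$p$ group. Its Frattini subgroup is open,
and so contains the $j$-th congruence subgroup for some $j$. A closed
subgroup that maps onto $N(O/\varpi^j)$ then contains $K$, and hence
equals $N(O)$.
\end{proof}

\begin{proposition}\label{P:Hard}
Let $G\to H$ be elementary of type \textup{(iv)}, with kernel $N$. Every
primitive $\varphi:\oG\to H$ has a primitive lift to $G$.
\end{proposition}

\begin{proof}
It suffices to find a surjective lift. Indeed, if $G'\to G$ is a cover of
such a lift, then $\Ker(G'\to H)$ is connected. It maps to the simply
connected group $N$ by a separable isogeny, so the cover has degree $1$.

\textbf{Step 1:} We construct a family of lifts. Since $G$ acts on $N$ by
inner automorphisms, the connected group $G_1:=\Cent_G(T)$ maps onto $H$,
with kernel $T$. By Propositions~\ref{P:Torus} and~\ref{P:Sol}, there is
$\Psi_1\in\Sol(G_1)$ such that $\varphi_{\Psi_1}$ lifts $\varphi$. Put
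$\Phi_1:=\sigma(\Psi_1)\Psi_1^{-1}$.

The group $G_1$ acts on each root group through a character
$\chi_\alpha$. We put
$\psi_\alpha:=\chi_\alpha(\sigma(\Psi_1))\in\Sol(\GG_m)$. Choose $F'$ over
which these data and an embedding $G\subseteq\GL_r$ are defined, and use
the notation of \S\ref{S:RankOne}.

Outside $t^{-1}(\Theta)$, the function $\psi_\alpha$ has finitely many
zeros. They are defined over $\ok$, because
$\sigma(\psi_\alpha)/\psi_\alpha\in R'^\times$ and $\sigma$ acts freely on
the other points. So there is a nonzero $b_\alpha\in\ok[t]$ such that
$g_\alpha:=b_\alpha/\psi_\alpha$ has poles only in $t^{-1}(\Theta)$.

Given roots $\alpha_1,\dots,\alpha_\ell$ and elements
$a_1,\dots,a_\ell\in\ok\otimes_{\FF_q}A'$ with $\|a_ig_{\alpha_i}\|<1$ on
$U$, we set
\[
\nu:=\prod_{i=1}^{\ell}x_{\alpha_i}(a_ig_{\alpha_i}),\qquad
m:=\nu^{(1)}\nu^{(2)}\cdots,\qquad \Psi:=\Psi_1m.
\]
The inequalities persist on a slightly larger affinoid, so the product
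defining $m$ converges to an element of $N(\TT')\cap N(\MM')$. We have
$\sigma(m)=\nu m$, and therefore
\[
\sigma(\Psi)=\Bigl(\prod_{i=1}^{\ell}
x_{\alpha_i}(a_ib_{\alpha_i})\Bigr)\Phi_1\Psi.
\]
Thus $\Psi\in\Sol(G)$, and $\varphi_\Psi$ lifts $\varphi$.

\textbf{Step 2:} We attach a Galois representation to $m$. Choose a
maximal ideal $v$ of $A'$, with at least $4$ residue classes, such that
$\Psi_1^{\pm1}$ and all $g_\alpha^{\pm1}$ are holomorphic at the points of
$U$ above $v$. Let $O$ be the completion of $A'$ at $v$, with uniformizer
$\varpi$, and let $j$ be as in Lemma~\ref{L:Frattini}. For a field
$L\supseteq\FF_q$ put $L\hot O:=\varprojlim L\otimes_{\FF_q}O/\varpi^n$.
Expansion at the points above $v$ embeds $\LL'$ in
$(\CC_\infty\hot O)[1/\varpi]$, compatibly with $\sigma$. For
$L\subseteq\ok$ we write $\cG_L:=\Aut(\ok/L)$.

Modulo each power of $\varpi$, the equation $X=\Phi_1^{(1)}X^{(1)}$ has
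finitely many solutions. Hence $\Psi_1\in\GL_r(\ok\hot O)$. Choose a
finite extension $k'/k$ containing the coefficients of $\Phi_1$, of the
$b_\alpha$, of $\Psi_1$ modulo $\varpi$, and of the $g_\alpha$ modulo
$\varpi^j$. Then $s\mapsto\Psi_1^{-1}s(\Psi_1)$ is a continuous
homomorphism from $\cG_{k'}$ to the first congruence subgroup of
$\GL_r(O)$. Let $\cG_1$ be its kernel. The quotient $\cG_{k'}/\cG_1$ is a
pro-$p$ group, and $\cG_1$ fixes $\Psi_1$ and the $g_\alpha$.

We will take $a_i\in k'\otimes_{\FF_q}A'$. As before, $m\in N(\ok\hot O)$.
The formula $s\mapsto m^{-1}s(m)$ defines continuous homomorphisms
\[
\eta:\cG_1\to N(O),\qquad\bar\eta:\cG_{k'}\to N(O/\varpi^j).
\]
Suppose that $\bar\eta$ is surjective. Then $\bar\eta(\cG_1)$ is a normal
subgroup whose quotient is a $p$-group. By the first assertion of
Lemma~\ref{L:Frattini} this quotient is trivial, and by the second $\eta$
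is surjective.

\textbf{Step 3:} We choose the $\alpha_i$ and $a_i$ so that $\bar\eta$ is
surjective. Let $\cN$ be the smooth connected group over $\FF_q$ with
$\cN(L)=N(L\otimes_{\FF_q}O/\varpi^j)$. For each $c\in\cN(\FF_q)$ choose a
finite place $\fp_c$ of $k'$ at which all the $g_\alpha$ modulo $\varpi^j$
are units. We take these places to be distinct.

Let $\kappa_c$ be the residue field at $\fp_c$. By Lang's theorem there is
$y_c\in\cN(\overline{\kappa}_c)$ that the Frobenius of $\kappa_c$ sends to
$y_cc$. Then $n_c:=\sigma(y_c)y_c^{-1}$ lies in $\cN(\kappa_c)$, so it is
a product of root elements. Let $\alpha_1,\dots,\alpha_\ell$ be the
concatenation of the sequences of roots that occur for the various $c$.
Each $n_c$ is then a product along this one sequence, with some
parameters equal to zero.

Fix elements of $A'$ that lift an $\FF_q$-basis of $O/\varpi^j$, and take
the $a_i$ in their $k'$-span. We apply weak approximation at the places
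$\fp_c$ and at the place given by $k'\subseteq\CC_\infty$. This lets us
arrange that $\|a_ig_{\alpha_i}\|<1$ and that, for each $c$, the element
$\nu$ modulo $\varpi^j$ is integral at $\fp_c$ with reduction $n_c$.

The equation $X=\nu^{(1)}X^{(1)}$ in $\cN$ defines a finite \'etale
$\cN(\FF_q)$-torsor over the local ring at $\fp_c$. Its generic fiber
contains $m$ modulo $\varpi^j$, and its special fiber contains $y_c$. So
$\bar\eta$ takes a Frobenius element at $\fp_c$ to a conjugate of $c$. A
subgroup of a finite group that meets every conjugacy class is the whole
group, and hence $\bar\eta$ is surjective.

\textbf{Step 4:} We show that $\varphi_\Psi$ is surjective. Let $G'$ be
its image. By Proposition~\ref{P:Sol}, $\Psi=h\Psi'$ with $h\in G(R)$ and
$\Psi'\in\Sol(G')$. We compute in the $\oF$-algebra
$(\ok\hot O)[1/\varpi]\otimes_{F'}\oF$, on which $\cG_1$ acts
$\oF$-linearly. An open subgroup of $\cG_1$ fixes $h$, and for $s$ in
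this subgroup
\[
\eta(s)=\Psi^{-1}s(\Psi)=\Psi'^{-1}s(\Psi').
\]
The right side satisfies the equations of $G'$. By Steps 2 and 3, the
left side runs through an open subgroup of $N(O)$, which is Zariski dense
in $N$. Thus $N\subseteq G'$. Since $G'$ maps onto $H$, we have $G'=G$.
\end{proof}

\subsection{The structure of $\oG$}

\begin{theorem}\label{T:Embedding}
Let $G\to H$ be a primitive homomorphism of connected groups. Every
surjection $\varphi:\oG\to H$ lifts to a surjection $\oG\to G$. If
$\varphi$ is primitive, then the lift can be chosen primitive.
\end{theorem}

\begin{proof}
Suppose first that $\varphi$ is primitive, and take $\widetilde{G}$ as in
Lemma~\ref{L:Devissage}. Repeated use of Propositions~\ref{P:Easy}
and~\ref{P:Hard} gives a primitive lift to $\widetilde{G}$. Its
composition with $\widetilde{G}\to G$ is primitive.

In general, choose a cover $H'$ as in Proposition~\ref{P:Primitive}(a),
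and apply the first case to $(G\times_HH')_{\mathrm{red}}\to H'$. The
source is a connected group, since the kernel is connected, and it maps
onto $G$.
\end{proof}

\begin{definition}
An affine group scheme $\Pi$ over $\oF$ is \emph{universal} if it
satisfies two conditions:
\begin{itemize}
\item $\Pi$ is the limit of a sequence of connected groups and primitive
homomorphisms;
\item for each primitive homomorphism $G\to H$ of connected groups, every
primitive $\Pi\to H$ has a primitive lift to $G$.
\end{itemize}
\end{definition}

\begin{theorem}\label{T:Unique}
The group $\oG$ is universal. If $\Pi$ and $\Pi'$ are universal, and if
$\Pi\to H$ and $\Pi'\to H$ are primitive homomorphisms to a connected
group, then there is an isomorphism $\Pi\cong\Pi'$ over $H$. In
particular every universal group is isomorphic to $\oG$.
\end{theorem}

\begin{proof}
By Proposition~\ref{P:Primitive}(a), the primitive quotients of $\oG$
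contain a cofinal sequence, and the maps between them are primitive.
Together with Theorem~\ref{T:Embedding}, this shows that $\oG$ is
universal.

The second assertion is proved by the back-and-forth method. We construct
a tower $H=H_0\leftarrow H_1\leftarrow\cdots$ with compatible primitive
maps from both $\Pi$ and $\Pi'$. Suppose that $H_n$ is given with $n$
even. Let $H_{n+1}$ be a term of the sequence defining $\Pi$, of index
greater than $n$, through which $\Pi\to H_n$ factors. Then
$H_{n+1}\to H_n$ is primitive, so $\Pi'\to H_n$ has a primitive lift to
$H_{n+1}$. For odd $n$ we exchange the roles of $\Pi$ and $\Pi'$. Both
groups are then identified with $\varprojlim H_n$. The last assertion is
the case $H=1$.
\end{proof}

\subsection{Application to periods}
We now use the isomorphism $\oF\cong\ok$ to regard connected groups as
groups over $\ok$.

\begin{theorem}\label{T:Periods}
The algebra $\cP$ is isomorphic to the perfection of a tensor product of
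coordinate rings of the groups $\GG_a$, $\GG_m$ and the simply connected
almost simple groups, each occurring countably infinitely often.
\end{theorem}

\begin{proof}
Call these groups \emph{basic}, and list them in a sequence with each one
repeated infinitely often. We first construct a cofinal tower of
primitive quotients of $\oG$, starting from the trivial group, in which
all the maps are elementary.

Suppose that after $n-1$ stages we have reached $H$. Choose a primitive
quotient $G$ that dominates both $H$ and the $n$-th term of a fixed
cofinal sequence. Take $\widetilde{G}$ as in Lemma~\ref{L:Devissage}, and
form its product with the $n$-th basic group. By
Theorem~\ref{T:Embedding}, this product is a primitive quotient of $\oG$
over $G$. It is obtained from $H$ by elementary steps, which completes
the $n$-th stage.

Now let $G\to H$ be one step of the tower, with kernel $N$. We assume
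inductively that $\cO(H)^{\perf}$ is the perfection of the coordinate ring
of a finite product of basic groups. Such a product has trivial Picard
group \cite{FI}, and hence so does its perfection.

In type (i) we have $\cO(G)^{\perf}=\cO(H)^{\perf}$. In the other types
we claim that the $N$-torsor $G\to H$ is trivial over $\cO(H)^{\perf}$.
For vector groups this holds because the base is affine. For $\GG_m$ it
holds because the Picard group vanishes. In type (iv), the torsor is
induced from the $T$-torsor $\Cent_G(T)\to H$, and it is trivial for the
same reason. Therefore
\[
\cO(G)^{\perf}\cong\cO(H)^{\perf}\otimes\cO(N)^{\perf}
\]
as $\cO(H)^{\perf}$-algebras. As a variety, $N$ is a product of basic
groups, so the induction continues.

By Proposition~\ref{P:PeriodRing} and Corollary~\ref{C:Perfect}, $\cP$ is
isomorphic to the union of the rings $\cO(H)^{\perf}$. By construction,
each basic group occurs infinitely often.
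\end{proof}

This proves Theorem~\ref{Thm1}. The assertion about the fraction field
holds because the basic groups are rational varieties.

\begin{proof}[Proof of Corollary~\ref{Cor1}]
Identify $\cP$ with $\cO(\oG)$. The given elements lie in $\cO(H)$ for
some quotient $H$. Theorem~\ref{T:Embedding}, applied to
$H\times G\to H$, extends this inclusion to an embedding of
$\cO(H)\otimes\cO(G)$ in $\cP$. The images of the coordinate functions of
$G$ form the required matrix.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor2}]
The $t$-motive of $\rho$ has Galois group $\GL_2$, by \cite{CP1} for odd
$p$ and by \cite{CP2} in general. The determinant of the resulting
surjection $\varphi:\oG\to\GL_2$ is the character of the Carlitz motive.
A cover of $\varphi$ of degree $n$ splits over $\SL_2$. It therefore gives
an $n$-th root of this character, with $n$ prime to $p$. By
\S\ref{S:RankOne} we must have $n=1$, so $\varphi$ is primitive. The same
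holds for the homomorphism $\varphi'$ attached to $\rho'$. By
Theorem~\ref{T:Unique}, $\varphi\circ\iota=\varphi'$ for some automorphism
$\iota$ of $\oG$.

Up to left multiplication by $\GL_2(\ok)$, we have
$P_\rho^{-1}=\Psi(\theta)$ \cite[\S2.5]{CP1}. By
Proposition~\ref{P:PeriodRing}, the matrices $P_\rho^{-1}$ and
$P_{\rho'}^{-1}$ correspond to functions $\beta\varphi$ and
$\beta'\varphi'$ on $\oG$, with $\beta,\beta'\in\GL_2(\ok)$. Choose
$\gamma_0\in\oG(\oF)$ with $\varphi(\gamma_0)=\beta^{-1}\beta'$. Pullback
along $\gamma\mapsto\gamma_0\iota(\gamma)$ is an automorphism of
$\cO(\oG)$, and it carries $\beta\varphi$ to $\beta'\varphi'$.
\end{proof}

\end{document}
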